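\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb R}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\epsi}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Global solutions for a family of quasilinear wave equations]
{Global H\"older continuous solutions and a dissipative semigroup for a family of quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35L72, 35D30; Secondary: 35B35, 35B44}
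\keywords{Quasilinear wave equation, wave breaking, dissipative solutions, uniqueness}

\begin{abstract}
We study $u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2$ on the line, with a nondecreasing wave speed $c$. For every $0<\lambda<2$ and for data of arbitrary size we obtain a global weak solution that is H\"older continuous with exponent $1-\lambda/2$, and we show that this exponent is optimal. For monotone speeds this confirms a conjecture of Chen and Shen. For $0<\lambda<1$ the dissipative solution is unique and depends H\"older continuously on the data.
\end{abstract}
\maketitle

\section{Introduction}

We construct global weak solutions of the Cauchy problem
\begin{equation}\label{eq:main}
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2,\qquad u|_{t=0}=u_0,\quad u_t|_{t=0}=u_1,
\end{equation}
for every $\lambda\in(0,2)$, and we prove uniqueness of dissipative solutions for $\lambda\in(0,1)$. The wave speed is a smooth function on $\Real$ with
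\begin{equation}\label{eq:c}
0<c_0\le c\le c_1,\qquad 0\le c'\le c_2 .
\end{equation}
The data may be large, and nothing is assumed about them at infinity.

The family \eqref{eq:main} goes back to Glassey, Hunter, and Zheng \cite{GHZ2}. For $\lambda=2$ it is the conservation law $u_{tt}=(c^2u_x)_x$, whose solutions develop shocks. For $\lambda=1$ it is the variational wave equation, whose solutions stay continuous although their derivatives may blow up \cite{GHZ1}. We refer to such blow-up as wave breaking. The variational case has a rich global theory. Dissipative solutions for monotone $c$ were found by Zhang and Zheng \cite{ZZ2,ZZ3} and by Bressan and Huang \cite{BH}. Conservative solutions were constructed in \cite{BZ,HR2} and shown to be unique in \cite{BCZ}. This theory rests on the conservation of $\int(u_t^2+c^2u_x^2)\,dx$, which fails for $\lambda\ne1$.

Chen and Shen \cite{CS} conjectured that for $0<\lambda<2$ solutions can be continued past wave breaking as H\"older continuous functions with exponent $1-\lambda/2$ (their parameter is our $\lambda/2$). They proved this for a unidirectional model in part of the range. For \eqref{eq:main} they derived a semilinear system in characteristic coordinates and gave numerical evidence. Sugiyama \cite{Sug} proved by means of an $L^{2/\lambda}$ estimate that wave breaking occurs for $0<\lambda\le1$, and he discussed the H\"older continuity of the solution that blows up. We know of no global existence theorem for \eqref{eq:main} with $\lambda\in(0,1)\cup(1,2)$ that allows for wave breaking.

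This paper contains three results. First, under \eqref{eq:c} the conjectured solutions exist for all $0<\lambda<2$ (Theorem~\ref{th:exist}). Second, for $0<\lambda<1$ a one-sided bound on $u_t\pm cu_x$ selects exactly one solution, and these solutions form a semigroup (Theorem~\ref{th:semigroup}). Third, the exponent $1-\lambda/2$ cannot be improved, even for Lipschitz data (Theorem~\ref{th:sharp}). We do not treat nonmonotone speeds, and we make no claim about uniqueness for $1\le\lambda<2$.

We now describe the arguments. Put $p=2/\lambda$. Along a backward characteristic let $a^p$ be the Jacobian of the flow and $b/a$ the quantity $u_t+cu_x$, each multiplied by a suitable power of $c$. Let $\alpha,\beta$ be the corresponding forward variables. If $X$ and $Y$ label the two families of characteristics, as in \cite{BZ,CS}, then
\begin{equation}\label{eq:introsys}
a_Y=-\lambda\omega\alpha^pb\,\one_{\{a>0\}},\qquad
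b_Y=-(2-\lambda)\omega\alpha^{p-2}\beta^2a,
\end{equation}
with $\omega=\omega(u)\ge0$, and symmetrically for $\alpha_X,\beta_X$. A characteristic breaks when $a$ reaches zero, and from then on $(a,b)$ is frozen.

Our treatment of this system comes from the work of Grunert, Holden, and Raynaud \cite{GHR} on the two-component Camassa--Holm system, which builds on \cite{BC,HR1}. They freeze the Lagrangian variables at the breaking time. Their metric contains a function that behaves like the energy density away from breaking and tends to zero as breaking is approached. They then control the mismatch between two breaking times through the monotonicity of this approach. Here the discounting of the energy takes the form of the distance
\[
\big(1+(a+\tilde a)^\sigma\big)\abs{a-\tilde a}+K(a+\tilde a)\vert b-\tilde b\vert .
\]
There is a new difficulty. The speed with which $a$ approaches zero is proportional to $\alpha^p$, and so it degenerates where the other family breaks. We show that the decay of the weights in one family pays for the singular terms in the other. This works with $\sigma=\min\{1,\frac12(p-1)(p-2)\}$, which is positive when $\lambda<1$.

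For existence we follow Zhang and Zheng in truncating the quadratic term and using Young measures. The energy is replaced by two estimates. The positive parts of $u_t\pm cu_x$ are bounded in $L^p$, in the spirit of \cite{Sug}. The negative parts are bounded in $L^q$ for some $q>p$, by means of a weight $c^\gamma$ and an interaction weight of Glimm type. Oscillations are then excluded by a quadratic functional of the Young measure, modeled on the Wronskian of the linear system \eqref{eq:introsys}.

\section{Eulerian setting}

Throughout, $0<\lambda<2$, $p=2/\lambda$, and \eqref{eq:c} holds. We write $\Pi=[0,\infty)\times\Real$ and $z_\pm=\max\{\pm z,0\}$, and we abbreviate $c(u)$ by $c$. All constants may depend on $\lambda$ and on the function $c$. Set
\[
R=u_t+cu_x,\qquad S=u_t-cu_x,\qquad D_\pm=\partial_t\pm c\,\partial_x .
\]
A subscript $0$ on these and later functions denotes the value at $t=0$.

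\begin{definition}
The set $\E$ consists of all $(u_0,u_1)\in W^{1,p}_\loc(\Real)\times L^p_\loc(\Real)$ such that $(R_0)_-$ and $(S_0)_-$ belong to $L^q_\loc(\Real)$ for some $q>p$. The set $\D\subset\E$ consists of the data for which one can take $q=\infty$. The \emph{$q$-size} of the data on a compact interval $I$ is
\[
\norm{u_0}_{L^\infty(I)}+\norm{(R_0,S_0)}_{L^p(I)}+\norm{((R_0)_-,(S_0)_-)}_{L^q(I)} .
\]
\end{definition}

Thus $\D$ contains $W^{1,\infty}_\loc\times L^\infty_\loc$. For $\lambda>1$ the set $\E$ contains all data of locally finite energy.

\begin{definition}
A function $u\in C(\Pi)$ with $u(0,\cdot)=u_0$ is a \emph{global weak solution} of \eqref{eq:main} if $u_t,u_x\in L^\infty_\loc([0,\infty);L^p_\loc)$, $c'(u)u_x^2\in L^1_\loc(\Pi)$, and
\begin{equation}\label{eq:weak}
\iint_\Pi\big(u_t\phi_t-c^2u_x\phi_x-(2-\lambda)cc'u_x^2\phi\big)\,dx\,dt+\int_\Real u_1\phi(0,x)\,dx=0
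\end{equation}
for all $\phi\in C_c^\infty(\Pi)$. For $\lambda\le1$ we call it \emph{dissipative} if $R$ and $S$ are bounded from below on each compact subset of $\Pi$.
\end{definition}

By \eqref{eq:weak} we may take $u_t$ and $u_x$ to be weakly continuous in time with values in $L^p_\loc$, and we always do so. We will use the functions
\begin{equation}\label{eq:vars}
k=\frac{c'}{4c},\quad \kappa=kc^{\frac{1-\lambda}2},\quad \rho=c^{-\frac12},\quad
r=c^{\frac{\lambda-1}2}R,\quad s=c^{\frac{\lambda-1}2}S .
\end{equation}
Here $k$ and $\kappa$ are bounded and nonnegative. Since $D_-u=S$, the chain rule gives, for every $\gamma\in\Real$,
\begin{equation}\label{eq:chain}
D_-c^\gamma=4\gamma\kappa s\,c^\gamma,\qquad c_x=2\kappa(r-s),\qquad
\rho_t-(c\rho)_x=-2\kappa\rho r .
\end{equation}
Since $(cu_x)_t=(cu_t)_x$, a weak solution satisfies
\begin{equation}\label{eq:Rcons}
R_t-(cR)_x=-(2-\lambda)k(R-S)^2 .
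\end{equation}
The reflection $x\mapsto-x$ exchanges $R$ with $S$ and $D_-$ with $D_+$. Every formula therefore has a mirror image, which we use freely.

\section{Global existence}\label{sec:exist}

We fix data in $\E$. Since $p(2-p)<1$, we may decrease $q$ so that
\begin{equation}\label{eq:q}
p<q<\infty,\qquad q(2-p)<1 .
\end{equation}

\subsection{Approximate solutions}

Fix $L\ge1$ with $\lambda(1+1/L)^2\le2$. For $n\ge1$ choose a smooth symmetric function $\mu=\mu_n\colon\Real^2\to[0,\lambda]$ such that
\[
\mu(R,S)=\begin{cases}
\lambda&\text{if }\max\{R,S\}\le n\text{ or }\min\{R,S\}\le-2L\max\{R,S\},\\
0&\text{if }\max\{R,S\}\ge2n\text{ and }\min\{R,S\}\ge-L\max\{R,S\}.
\end{cases}
\]
This is possible because the two sets are closed and disjoint. We consider
\begin{equation}\label{eq:approx}
u_{tt}-(c^2u_x)_x=-\big(2-\mu(R,S)\big)k(R-S)^2 ,
\end{equation}
which agrees with \eqref{eq:main} where $\mu=\lambda$. Smooth solutions of \eqref{eq:approx} satisfy
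\begin{align}
D_-R&=k(R-S)\big(\mu R+(2-\mu)S\big),\label{eq:DR}\\
D_-r&=\kappa\big(\lambda r^2-(2-\lambda)s^2-e\big),\qquad e=(\lambda-\mu)(r-s)^2\ge0 .\label{eq:Dr}
\end{align}
If $r<0$ and $e\ne0$, then $\abs r<2Ls$. Hence there is a constant $C_0$, independent of $n$, such that
\begin{equation}\label{eq:Drneg}
D_-r\ge\kappa(\lambda r^2-C_0s^2)\qquad\text{where }r<0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
If $R_0,S_0\in C_c^\infty(\Real)$, then \eqref{eq:approx} has a global smooth solution.
\end{lemma}

\begin{proof}
Local existence and propagation with speed at most $c_1$ are classical. Differentiating \eqref{eq:DR} and its mirror image in $x$ gives a linear system for $(R_x,S_x)$ whose coefficients depend only on $u,R,S$. So it suffices to bound $R$ and $S$.

We have $D_-(\rho R)=\rho k\big(\mu(R-S)^2-2S^2\big)$. Suppose that $R\ge2n$. If $S\ge-LR$, then $\mu=0$. Otherwise $\mu(R-S)^2\le\lambda(1+1/L)^2S^2\le2S^2$. In both cases $D_-(\rho R)\le0$. It follows that $R,S\le H$ for some constant $H>0$.

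Let $M(t)=\max_x\max\{R_-,S_-\}$. At a point where $R=-M(t)<0$ we have $R_x=0$ and $R\le S\le H$. By \eqref{eq:DR}, at this point $R_t\ge0$ if $S\le0$, and $R_t\ge-2kH(M+H)$ if $S>0$. Thus $M'\le CH(M+H)$ almost everywhere, and $M$ stays finite.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:apriori}
Let $u$ be as in Lemma~\ref{lem:smooth}, and let $E\ge1$ be an upper bound for $\int\rho(r_+^p+s_+^p+r_-^q+s_-^q)\,dx$ at $t=0$. Let $T>0$ and $m<p+1$. Then
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\int_\Real(r_+^p+r_-^q)\,dx+\int_0^T\!\!\int_\Real\kappa\big(r_+^{p-1}s^2+r_+^m\one_{\{r>1\}}+r_-^{q+1}\big)\,dx\,dt\le C,
\end{equation}
where $C$ depends on $E,T,q,m$ but not on $n$. If $\lambda\le1$, then also $r_-\le\sup(r_0)_-+C$ for $t\le T$.
\end{lemma}

\begin{proof}
For $\eta\in C^1(\Real)$, \eqref{eq:chain} and \eqref{eq:Dr} give
\begin{equation}\label{eq:entropy}
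(\rho\eta(r))_t-(c\rho\eta(r))_x=\kappa\rho\Big[\eta'(r)\big(\lambda r^2-(2-\lambda)s^2-e\big)-2r\eta(r)\Big].
\end{equation}

(\textit{i}) \emph{Positive parts.} Take $\eta(z)=z_+^p(1+z_+)^{-\delta}$ with $0\le\delta\le1$. Then $\eta'\ge0$ and, because $p\lambda=2$,
\[
\lambda z^2\eta'(z)-2z\eta(z)=-\lambda\delta z_+^{p+2}(1+z_+)^{-1-\delta}.
\]
For $\delta=0$ we obtain
\begin{equation}\label{eq:pos}
(\rho r_+^p)_t-(c\rho r_+^p)_x\le-2(p-1)\kappa\rho\,r_+^{p-1}s^2 .
\end{equation}
Integration gives $\int\rho r_+^p\,dx\le E$ and the bound on $\kappa r_+^{p-1}s^2$. A small $\delta>0$ gives the bound on $\kappa r_+^m\one_{\{r>1\}}$. Now define
\[
W^-=1+\frac1E\int_{-\infty}^x\rho s_+^p\,dx',\qquad W^+=1+\frac1E\int_x^\infty\rho r_+^p\,dx' .
\]
Both functions take values in $[1,2]$. Integrating \eqref{eq:pos} and its mirror image in $x$ shows that $D_+W^-\le0$ and $D_-W^+\le0$. Therefore
\begin{equation}\label{eq:W}
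D_-W^-\le-\frac2Ec\rho s_+^p,\qquad D_+W^+\le-\frac2Ec\rho r_+^p .
\end{equation}

(\textit{ii}) \emph{Negative parts.} Let $\epsi_0=q\lambda-2>0$, $F^-=\rho c^\gamma r_-^q$, and $F^+=\rho c^\gamma s_-^q$. By \eqref{eq:chain} and \eqref{eq:Drneg},
\begin{equation}\label{eq:F}
F^-_t-(cF^-)_x\le\kappa\rho c^\gamma\big[-\epsi_0r_-^{q+1}+qC_0r_-^{q-1}s^2+4\gamma r_-^qs\big].
\end{equation}
We fix $\gamma>0$ so large that, for all $v,w\ge0$,
\begin{equation}\label{eq:gamma}
2qC_0(v^{q-1}w^2+w^{q-1}v^2)\le\frac{\epsi_0}2(v^{q+1}+w^{q+1})+4\gamma(v^qw+w^qv).
\end{equation}
Such a $\gamma$ exists. Indeed, by homogeneity we may assume $v+w=1$. Near the endpoints of this segment the left-hand side is small, since $q>1$, and away from them $v^qw+w^qv$ is bounded from below.

Multiply \eqref{eq:F} by $W^-$ and its mirror image by $W^+$, add, and integrate. The terms that involve only $r_-$ and $s_-$ are handled by \eqref{eq:gamma}. We also have $8\gamma r_-^qs_+\le\frac{\epsi_0}4r_-^{q+1}+Cr_-^{q-1}s_+^2$. Together with \eqref{eq:W} this gives, for some $\epsi_1>0$,
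\begin{multline}\label{eq:N}
\frac d{dt}\int(W^-F^-+W^+F^+)\,dx+\epsi_1\int\big(\kappa r_-^{q+1}+\kappa s_-^{q+1}+r_-^qs_+^p+s_-^qr_+^p\big)\,dx\\
\le C\int\kappa\big(r_-^{q-1}s_+^2+s_-^{q-1}r_+^2\big)\,dx .
\end{multline}
Put $m_0=p+q(2-p)$, so that $m_0<p+1$ by \eqref{eq:q}. We apply Young's inequality separately for $s_+\le1$ and for $s_+>1$, and find for every $\delta>0$
\[
r_-^{q-1}s_+^2\le\delta r_-^{q+1}+\delta r_-^qs_+^p+C_\delta\big(s_+^p+s_+^{m_0}\one_{\{s>1\}}\big).
\]
For small $\delta$ the first two terms are absorbed on the left of \eqref{eq:N}. The last term, multiplied by $\kappa$, has a bounded integral over $[0,T]\times\Real$ by (\textit{i}). This proves \eqref{eq:apriori}. It also bounds the time integral of the right-hand side of \eqref{eq:N}.

(\textit{iii}) \emph{The lower bound.} Let $\dot y=-c(u(t,y))$. By \eqref{eq:W}, $\int_0^Ts_+^p(t,y(t))\,dt\le C$. The mirror image of \eqref{eq:F} gives
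\[
F^+_t+(cF^+)_x\le C\kappa\big(r_-^{q+1}+s_-^{q+1}+s_-^{q-1}r_+^2\big).
\]
We integrate this over $\{x<y(t),\ t<T\}$ and use (\textit{ii}) to get $\int_0^Ts_-^q(t,y(t))\,dt\le C$. If $\lambda\le1$, then $q>p\ge2$, and hence $\int_0^Ts^2(t,y(t))\,dt\le C$. The last claim now follows from \eqref{eq:Drneg}.
\end{proof}

\subsection{Passage to the limit}

Let $R_0^n,S_0^n\in C_c^\infty(\Real)$ be obtained from $R_0,S_0$ by mollifying at scale $1/n$ and cutting off outside $[-n,n]$. Define the approximate data by
\[
2c(u_0^n)(u_0^n)'=R_0^n-S_0^n,\qquad u_0^n(0)=u_0(0),\qquad u_1^n=\tfrac12(R_0^n+S_0^n).
\]
Then $u_0^n\to u_0$ locally uniformly and $u_1^n\to u_1$ in $L^p_\loc$. Let $u^n$ be the solution of \eqref{eq:approx} with these data.

On a compact set $\mathcal K\subset\Pi$, the solution $u^n$ depends only on the data in a fixed compact interval containing $0$. After cutting off $R_0^n,S_0^n$ outside that interval, we can apply Lemma~\ref{lem:apriori} with $E$ independent of $n$. Hence $r^n$ and $s^n$ are bounded in $L^\infty_\loc([0,\infty);L^p_\loc)$, and for a fixed $m\in(2,p+1)$
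\begin{equation}\label{eq:local}
\iint_{\mathcal K}\kappa^n\big(\abs{r^n}^m+(r^n_+)^{p-1}(s^n)^2+(r^n_-)^{p+1}\big)\,dx\,dt\le C_{\mathcal K} .
\end{equation}
In particular, $\kappa^n(r^n)^2$ and $\kappa^n(s^n)^2$ are locally equi-integrable. Moreover, $\kappa^ne^n\to0$ in $L^1_\loc(\Pi)$, because $e^n$ vanishes unless $\max\{R^n,S^n\}>n$.

The bound on $u^n_x$ gives a H\"older estimate in $x$ with exponent $1-1/p$. Comparing the averages of $u^n(t,\cdot)$ and $u^n(t',\cdot)$ over an interval of length $\abs{t-t'}$, and using the bound on $u_t^n$, gives the same estimate in $t$. We pass to a subsequence such that $u^n\to u$ locally uniformly and $(r^n,s^n)$ generates a Young measure, with marginals $\nu_{t,x}$ and $\nu'_{t,x}$. The weak limits of $r^n,s^n$ are the functions $r,s$ that \eqref{eq:vars} associates with $u$, and \eqref{eq:chain} holds for $u$.

We need two standard tools.
\begin{itemize}
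\item[(DC)] Suppose that two sequences of planar vector fields converge weakly-$*$ in $L^\infty$ and have divergences bounded in $L^1_\loc$. Then their determinant converges weakly-$*$ to the determinant of the limits. This is Murat's lemma combined with the div-curl lemma; see \cite{Evans}.
\item[(DL)] Let $c\in L^\infty(\Pi)$ with $c_x\in L^1_\loc(\Pi)$, and for bounded $w$ put $D_-w=w_t-(cw)_x+c_xw$. Suppose that finitely many bounded functions $w_i$ satisfy $D_-w_i\in L^1_\loc(\Pi)$ and have initial values $w_i^0$ in the weak sense. Then for every $C^1$ function $B$ we have $D_-B(w)=\sum_i\partial_iB(w)D_-w_i$, with initial value $B(w^0)$. This follows from the commutator lemma \cite[Lemma~II.1]{DL}.
\end{itemize}

\begin{lemma}\label{lem:dirac}
The measures $\nu$ and $\nu'$ are Dirac masses almost everywhere.
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(\Real)$ we have
\begin{multline}\label{eq:etan}
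\eta(r^n)_t-(c^n\eta(r^n))_x\\
=\kappa^n\Big[\eta'(r^n)\big(\lambda(r^n)^2-(2-\lambda)(s^n)^2-e^n\big)-2(r^n-s^n)\eta(r^n)\Big],
\end{multline}
and the right-hand side is bounded in $L^1_\loc$. Apply (DC) to the fields $\eta(r^n)(1,-c^n)$ and $\zeta(s^n)(1,c^n)$, where $\zeta\in C_c^\infty(\Real)$. Their determinant is $2c^n\eta(r^n)\zeta(s^n)$, so the Young measure is the product $\nu\otimes\nu'$. Let $\Sigma=\int\kappa z^2\,d\nu'(z)$. Truncation and \eqref{eq:local} show that
\begin{equation}\label{eq:tails}
\Sigma,\qquad\Sigma\int z_+^{p-1}\,d\nu(z),\qquad\int\kappa z_-^{p+1}\,d\nu(z)\qquad\text{belong to }L^1_\loc(\Pi).
\end{equation}
By equi-integrability we can pass to the limit in \eqref{eq:etan}. Put $V(z)=\lambda\kappa z^2-(2-\lambda)\Sigma$. Since $c_x=2\kappa(r-s)$, the result is
\[
D_-\int\eta\,d\nu=\int\big[V(z)\eta'(z)-2\kappa(z-r)\eta(z)\big]\,d\nu(z),
\]
with initial value $\eta(r_0)$. For $H\in C_c^1(\Real^2)$ let $Q_H=\iint H(z,z')\,d\nu(z)\,d\nu(z')$. Then
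\begin{equation}\label{eq:QH}
D_-Q_H=\iint\big[V(z)H_z+V(z')H_{z'}-2\kappa(z+z'-2r)H\big]\,d\nu(z)\,d\nu(z'),
\end{equation}
with initial value $H(r_0,r_0)$. For $H=\eta(z)\zeta(z')$ this is (DL). The general case follows by $C^1$ approximation with sums of such products, supported in a fixed square.

Let $\chi\in C_c^\infty((-2,2))$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. Let $Q_N=Q_H$ for
\[
H=\abs{z-z'}^p\chi(z/N)\chi(z'/N).
\]
This function is $C^1$ because $p>1$, and the initial value of $Q_N$ is zero. Since $p\lambda=2$,
\[
\big(V(z)\partial_z+V(z')\partial_{z'}\big)\abs{z-z'}^p=2\kappa(z+z')\abs{z-z'}^p .
\]
The unknown function $\Sigma$ has dropped out, and what remains cancels the term $-2\kappa(z+z')H$ in \eqref{eq:QH}. We are left with the terms in which a derivative falls on $\chi$. For $z>0$ we have $V(z)\chi'(z/N)\le C\Sigma$, for $z<0$ we have $V(z)\chi'(z/N)\le C\kappa z^2$, and $\abs{z-z'}\le4N$ on the support of $H$. Therefore
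\[
D_-Q_N\le4\kappa rQ_N+G_N,\qquad
G_N=C\Sigma\int_{z\ge N}z^{p-1}\,d\nu+C\int_{z\le-N}\kappa\abs z^{p+1}\,d\nu .
\]
By \eqref{eq:tails}, $G_N\to0$ in $L^1_\loc(\Pi)$ as $N\to\infty$.

For $\delta>0$ put $w=\rho\,(Q_N+\delta^2)^{1/2}$. By (DL) and \eqref{eq:chain},
\[
w_t-(cw)_x\le\rho\,\frac{G_N-4\kappa r\delta^2}{2(Q_N+\delta^2)^{1/2}}\le C\Big(\frac{G_N}\delta+\delta\abs r\Big),\qquad w|_{t=0}=\delta\rho_0 .
\]
We integrate over a cone $\Gamma=\{\abs x\le\Lambda-c_1t\}$ and obtain
\[
\iint_\Gamma Q_N^{1/2}\,dx\,dt\le C_\Lambda\big(\delta+\delta^{-1}\norm{G_N}_{L^1(\Gamma)}\big).
\]
Now let $N\to\infty$, using Fatou's lemma, and then let $\delta\to0$. This shows that $\iint\abs{z-z'}^p\,d\nu\,d\nu=0$ almost everywhere. The proof for $\nu'$ is the mirror image.
\end{proof}

\begin{theorem}[Global solution]\label{th:exist}
Let $0<\lambda<2$ and $(u_0,u_1)\in\E$. Then \eqref{eq:main} has a global weak solution $u\in C^{1-\lambda/2}_\loc(\Pi)$. If $\lambda\le1$ and $(u_0,u_1)\in\D$, this solution is dissipative.

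For each compact $\mathcal K\subset\Pi$ there is a compact interval $I$ such that $\norm u_{C^{1-\lambda/2}(\mathcal K)}$ is bounded in terms of $\mathcal K$, $q$, and the $q$-size of the data on $I$. In the dissipative case, $R_-$ and $S_-$ are bounded on $\mathcal K$ in terms of $\mathcal K$ and the $\infty$-size of the data on $I$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dirac}, $r^n\to r$ and $s^n\to s$ locally in measure. By equi-integrability, the right-hand side of \eqref{eq:approx} converges in $L^1_\loc(\Pi)$ to $-(2-\lambda)k(R-S)^2=-(2-\lambda)cc'u_x^2$. This gives \eqref{eq:weak}. The uniform estimates above, including the last claim of Lemma~\ref{lem:apriori}, pass to the limit.
\end{proof}

\section{Lagrangian setting}\label{sec:lag}

In this section and the next two, $0<\lambda<1$, so that $p>2$. We show that every dissipative solution $u$, however it was obtained, satisfies \eqref{eq:introsys}. The approach through characteristics follows Dafermos \cite{Daf} and Bressan, Chen, and Zhang \cite{BCZ}. We fix Borel representatives of $r$ and $s$.

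\subsection{Characteristics}

Since $R\in L^2_\loc$ and $u\in W^{1,2}_\loc\cap C$, we may multiply \eqref{eq:Rcons} by $c^{\lambda/2-1}$. Together with \eqref{eq:chain} this gives
\begin{equation}\label{eq:balance}
\rho_t-(c\rho)_x=-2\kappa\rho r,\qquad(\rho r)_t-(c\rho r)_x=-(2-\lambda)\kappa\rho(r^2+s^2).
\end{equation}
A \emph{backward characteristic} is a $C^1$ solution of $\dot y=-c(u(t,y))$. At least one starts from each point, by Peano's theorem.

\begin{lemma}\label{lem:balance}
Let $w_t-(cw)_x=\psi$ be either equation in \eqref{eq:balance}, and let $y_1\le y_2$ be backward characteristics. Then for $0\le t_1\le t_2$,
\[
\int_{y_1(t)}^{y_2(t)}w\,dx\,\bigg|_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int_{y_1(t)}^{y_2(t)}\psi\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Test the equation with the function that equals $1$ on $[y_1,y_2]$, vanishes outside $[y_1-h,y_2+h]$, and is affine in $x$ on the two strips in between. Let $\Omega_h$ be the strip adjacent to $y=y_i$. By the Cauchy--Schwarz inequality, the flux term on it is at most
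\begin{equation}\label{eq:strip}
\frac1h\iint_{\Omega_h}\abs{c(u(t,x))-c(u(t,y(t)))}\abs w\,dx\,dt\le c_2\norm{u_x}_{L^2(\Omega_h)}\norm w_{L^2(\Omega_h)} .
\end{equation}
This tends to zero as $h\to0$.
\end{proof}

Take $w=\rho$. Since $r$ is locally bounded from below, Gronwall's lemma gives $(y_2-y_1)(t_2)\le C(y_2-y_1)(t_1)$, locally uniformly. The maximum and the minimum of two characteristics are again characteristics. Hence characteristics are unique forward in time, although they may merge. Let $y^-(t,X)$ be the backward characteristic that starts at $X$. The function $y^-$ is locally Lipschitz, and $y^-(t,\cdot)$ is nondecreasing and onto.

\begin{lemma}\label{lem:ab}
For almost every $X$ there are $\tau(X)\in(0,\infty]$ and locally absolutely continuous functions $a(\cdot,X)\ge0$ and $b(\cdot,X)$, with initial values $\rho_0(X)^{1/p}$ and $r_0(X)\rho_0(X)^{1/p}$, such that the following statements hold. All Eulerian functions are evaluated at $(t,y^-(t,X))$.

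(\textit{i}) For every $t$ and almost every $X$, $\rho y^-_X=a^p$ and $r\rho y^-_X=a^{p-1}b$.

(\textit{ii}) For $t<\tau$ we have $a>0$ and
\[
a_t=-\lambda\kappa b,\qquad b_t=-(2-\lambda)\kappa s^2a .
\]
For $t\ge\tau$ we have $a=0$ and $b=b(\tau)\ge0$.

(\textit{iii}) As long as the characteristic stays in a compact set on which $r\ge-M$, with $M\geq0$, we have $a\le C$ and $-Ma\le b\le b(0)$. Here $C$ depends only on $M$ and the set.
\end{lemma}

\begin{proof}
Define
\[
j=\rho_0-2\int_0^t\kappa\rho r\,y^-_X\,dt',\qquad
\ell=\rho_0r_0-(2-\lambda)\int_0^t\kappa\rho(r^2+s^2)\,y^-_X\,dt' .
\]
These functions are absolutely continuous in $t$ for almost every $X$. Lemma~\ref{lem:balance} and the substitution $x=y^-(t,X)$ show that, for every $t$, we have $j=\rho y_X^-$ and $\ell=rj$ for almost every $X$. By Fubini's theorem, for almost every $X$ these identities hold for almost every $t$. For such $X$,
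\[
j\ge0,\qquad\ell\ge-Mj,\qquad j_t=-2\kappa\ell\le Cj .
\]
Hence $j$ is bounded. It stays zero after its first zero $\tau$, and then so does $\ell$.

On $[0,\tau)$ put $a=j^{1/p}$ and $b=\ell j^{1/p-1}$. Differentiation gives the equations in (\textit{ii}). Thus $b$ is nonincreasing, and $b\ge-Ma$. If $\tau<\infty$, it follows that $b$ has a nonnegative limit at $\tau$. We extend $a$ and $b$ by their limits.
\end{proof}

\subsection{The stopped system}

Let $y^+(t,Y)$ be the forward characteristic that starts at $-Y$. The mirror image of Lemma~\ref{lem:ab} provides functions $\alpha(t,Y)$ and $\beta(t,Y)$ with $-\rho y^+_Y=\alpha^p$ and $-s\rho y^+_Y=\alpha^{p-1}\beta$.

The difference $y^-(t,X)-y^+(t,Y)$ starts at $X+Y$ and decreases at a rate between $2c_0$ and $2c_1$. For $X+Y\ge0$ the two characteristics therefore cross at exactly one point $(\hat t,\hat x)(X,Y)$. The function $\hat t$ is locally Lipschitz and nondecreasing in each variable. We put $U=u(\hat t,\hat x)$, and we regard $a,b,\alpha,\beta$ as functions of $(X,Y)$ by evaluating them at $t=\hat t$. Finally, let $\omega=\frac12\kappa\rho\ge0$. Like $c$ and $\rho$, it is a smooth function of $U$.

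\begin{lemma}\label{lem:system}
For every $X$, the functions $\hat t,\hat x,U$ are absolutely continuous in $Y$, and
\begin{equation}\label{eq:txU}
\hat t_Y=\tfrac12\rho\alpha^p,\qquad\hat x_Y=-c\,\hat t_Y,\qquad U_Y=\tfrac12c^{-\lambda/2}\alpha^{p-1}\beta .
\end{equation}
For almost every $X$, the functions $a,b$ are absolutely continuous in $Y$ and satisfy \eqref{eq:introsys}. The mirror statements hold in the variable $X$.
\end{lemma}

\begin{proof}
Fix $X$ and $Y_1>-X$. Let $y=y^-(\cdot,X)$, $t_1=\hat t(X,Y_1)$, and
\[
\Omega_h=\{(t,x)\mid 0<t<t_1,\ y(t)-h<x<y(t)\}.
\]
Then $h^{-1}\abs{\Omega_h}=t_1$. Differentiating $h^{-1}\int_{y-h}^yu\,dx$ in time, and using \eqref{eq:strip} with $w=u_x$, we also find
\[
U(X,Y_1)-u_0(X)=\lim_{h\to0}\frac1h\iint_{\Omega_h}S\,dx\,dt .
\]
For $w=1$ or $w=S$, the substitution $x=y^+(t,Y)$ gives
\[
\frac1h\iint_{\Omega_h}w\,dx\,dt=\int_{-X}^\infty\frac1h\int_{I_h(Y)}Z(t,Y)\,dt\,dY .
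\]
Here $I_h(Y)=\{t\mid(t,y^+(t,Y))\in\Omega_h\}$, and $Z=c^{1/2}\alpha^p$ or $Z=c^{1-\lambda/2}\alpha^{p-1}\beta$, respectively. The function $Z$ is continuous in $t$ and locally dominated by $C(1+\abs{s_0(-Y)})$. Moreover, $\abs{I_h(Y)}\le h/(2c_0)$, and only a bounded set of labels $Y$ contributes.

If $\hat t(X,Y)\le t_1$, the inner average tends to the value of $Z/(2c)$ at the crossing point. Otherwise it tends to zero. The labels $Y>Y_1$ with $\hat t(X,Y)=t_1$ have merged by time $t_1$, so $Z(t_1,Y)=0$ for almost all of them. By dominated convergence the limit equals $\int_{-X}^{Y_1}Z/(2c)\,dY$. This proves the first and third identities in \eqref{eq:txU}. The second follows from $\hat x=y(\hat t)$.

Since $\hat t(X,\cdot)$ is monotone and Lipschitz, we have $a_Y=a_t\hat t_Y$ and $b_Y=b_t\hat t_Y$, where the products are zero if $\hat t_Y=0$. It remains to check that $s(\hat t,\hat x)=\beta/\alpha$ almost everywhere on $\{a\alpha>0\}$. For almost every $Y$, the identity $s(t,y^+(t,Y))=\beta/\alpha$ holds on $\{\alpha>0\}$ outside a null set of times. On the preimage of that null set under $\hat t(\cdot,Y)$, the derivative $\hat t_X=\frac12\rho a^p$ vanishes almost everywhere. This is what we needed.
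\end{proof}

\begin{remark}
Lemma~\ref{lem:ab} gives $\int\rho r_+^p\,dx=\int b_+^p\one_{\{t<\tau\}}\,dX$. The integrand on the right is nonincreasing in time, and it drops to zero at the breaking time. This is the counterpart of the energy loss in \cite{GHR}.
\end{remark}

\section{Stability of solutions}\label{sec:stab}

Let $u$ and $\tilde u$ be dissipative solutions with data in $\D$. We write $\delta f=f-\tilde f$ for the difference of corresponding quantities. Fix $\Lambda>0$, and let
\[
\Delta=\{(X,Y)\mid X\le\Lambda,\ Y\le\Lambda,\ X+Y\ge0\},\qquad\mathcal K_\Lambda=[0,\Lambda/c_0]\times[-\Lambda,\Lambda].
\]
For both solutions, $(\hat t,\hat x)$ maps $\Delta$ into $\mathcal K_\Lambda$. In this section, constants may depend on $\Lambda$, on the $\infty$-sizes of the data on $[-\Lambda,\Lambda]$, and on bounds for $\abs u,R_-,S_-$ and $\abs{\tilde u},\tilde R_-,\tilde S_-$ on $\mathcal K_\Lambda$.

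\subsection{The distance and its evolution}

The initial values of $b$ and $\beta$ need not be bounded, so we first normalize. Put
\begin{gather*}
N^-(X)=1+\abs{r_0(X)}+\abs{\tilde r_0(X)},\qquad N^+(Y)=1+\abs{s_0(-Y)}+\abs{\tilde s_0(-Y)},\\
m^\pm=(N^\pm)^p\in L^1(-\Lambda,\Lambda).
\end{gather*}
We divide $a,b,\tilde a,\tilde b$ by $N^-$ and $\alpha,\beta,\tilde\alpha,\tilde\beta$ by $N^+$, and we keep the same names. Lemmas~\ref{lem:ab} and \ref{lem:system} then give, on $\Delta$,
\begin{gather}
0\le a\le C,\qquad-Ca\le b\le C,\label{eq:bounds}\\
a_Y=-m^+f^-b\,\one_{\{a>0\}},\qquad b_Y=-m^+g^-a,\label{eq:normsys}
\end{gather}
with the bounded nonnegative coefficients
\[
f^-=\lambda\omega\alpha^p,\qquad g^-=(2-\lambda)\omega\alpha^{p-2}\beta^2 .
\]
The right-hand sides of $\hat t_Y$ and $U_Y$ in \eqref{eq:txU} acquire the factor $m^+$. The mirror coefficients are denoted by $f^+=\lambda\omega a^p$ and $g^+$. We also put
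\[
A=a+\tilde a,\qquad\A=\alpha+\tilde\alpha,\qquad h^-=f^-\one_{\{a>0\}}+\tilde f^-\one_{\{\tilde a>0\}},
\]
and we let $h^+$ be the mirror image of $h^-$. Note that
\begin{equation}\label{eq:hmin}
h^-\ge\min\{f^-,\tilde f^-\}\ \text{ if }A>0,\qquad h^+\ge\min\{f^+,\tilde f^+\}\ \text{ if }\A>0 .
\end{equation}

As in \cite{GHR}, labels at which the two data are far apart are treated separately. We call $X$ \emph{good} if $\abs{\delta r_0(X)}\le\frac12N^-(X)$, and we define good labels $Y$ in the same way.

\begin{definition}
Let $\sigma=\min\{1,\frac12(p-1)(p-2)\}>0$ and $K\ge1$. For good $X$ we set
\begin{align*}
\Phi^-&=(1+A^\sigma)\abs{\delta a}+KA\abs{\delta b}+\abs{\delta U},\\
\RR^-&=h^-\big(A^{\sigma-1}\abs{\delta a}+\abs{\delta b}\big)\one_{\{A>0\}} .
\end{align*}
For all other $X$ we set $\Phi^-=1$ and $\RR^-=0$. The functions $\Phi^+$ and $\RR^+$ are the mirror images.
\end{definition}

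For every label $Y$, good or not, we have
\begin{equation}\label{eq:easy}
\abs{\delta U}+\abs{\delta\alpha}+\A\abs{\delta\beta}\le C\Phi^+,
\end{equation}
with $C$ independent of $K$. Since $p>2$, it follows that
\begin{equation}\label{eq:easy2}
\abs{\delta f^-}\le C\Phi^+,\qquad\abs{\delta\hat t_Y}+\abs{\delta\hat x_Y}+\abs{\delta U_Y}\le Cm^+\Phi^+ .
\end{equation}

\begin{lemma}\label{lem:three}
There is a constant $c_*\in(0,1]$ such that, for every $\epsi>0$ and almost everywhere on the part of $\Delta$ where $X$ is good,
\begin{align}
A_Y&\le m^+(-c_*h^-+CA),\label{eq:A}\\
\abs{\delta a}_Y&\le m^+\big(h^-\abs{\delta b}+C\Phi^+\big),\label{eq:da}\\
A\abs{\delta b}_Y&\le m^+\big(\epsi\RR^++C\abs{\delta a}+C_\epsi\Phi^+\big).\label{eq:db}
\end{align}
The constants do not depend on $K$.
\end{lemma}

\begin{proof}
(\textit{i}) For good $X$, both $1+\abs{r_0}$ and $1+\abs{\tilde r_0}$ are at least $\frac14N^-$. Hence the initial value of $a+\abs b$ is bounded from below. By \eqref{eq:normsys}, $\abs{(a+\abs b)_Y}\le Cm^+(a+\abs b)$, and so $a+\abs b\ge c_*$ on $\Delta$ for some $c_*\in(0,1]$. Since $b_-\le Ca$, we get
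\[
-b=2b_--\abs b\le-c_*+Ca .
\]
The same holds for $\tilde b$. Inserting this into \eqref{eq:normsys} gives \eqref{eq:A}.

(\textit{ii}) If $A=0$, then $\abs{\delta a}_Y=0$. If $a,\tilde a>0$, then $\abs{\delta a}_Y\le m^+\vert f^-b-\tilde f^-\tilde b\vert$. This bound also holds between the two breaking times. Indeed, if $a=0<\tilde a$, then $b\ge0$, and so
\[
\abs{\delta a}_Y=-m^+\tilde f^-\tilde b\le m^+(f^-b-\tilde f^-\tilde b).
\]
Now $\vert f^-b-\tilde f^-\tilde b\vert\le\min\{f^-,\tilde f^-\}\abs{\delta b}+C\abs{\delta f^-}$. Thus \eqref{eq:da} follows from \eqref{eq:hmin} and \eqref{eq:easy2}.

(\textit{iii}) Let $\underline a=\min\{a,\tilde a\}$ and $\underline\omega=\min\{\omega,\tilde\omega\}$. We have $\abs{\delta b}_Y\le m^+(C\abs{\delta a}+\underline a\abs{\delta g^-})$ and $A\underline a\le2\underline a^2+C\abs{\delta a}$. Since $\delta g^-$ is bounded,
\[
A\abs{\delta b}_Y\le m^+\big(C\abs{\delta a}+2\underline a^2\abs{\delta g^-}\big).
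\]
If $Y$ is not good, the last term is at most $C=C\Phi^+$. If $\A=0$, it vanishes. In the remaining case we use $\abs{\delta(\alpha^{p-2})}\le C\A^{p-3}\abs{\delta\alpha}$, which holds for every $p>2$, and obtain
\[
\underline a^2\abs{\delta g^-}\le C\abs{\delta U}+C\underline\omega\,\underline a^2\A^{p-3}\big(\abs{\delta\alpha}+\A\abs{\delta\beta}\big).
\]
By \eqref{eq:hmin}, $h^+\ge\lambda\underline\omega\,\underline a^p$, and hence $\underline\omega\,\underline a^2\le C(h^+)^{2/p}$. The choice of $\sigma$ ensures that $p-3\ge\frac2p(\sigma-1)$. Since $\A$ is bounded and $2/p<1$, Young's inequality gives, for every $\epsi'>0$,
\[
\underline\omega\,\underline a^2\A^{p-3}\le C\big(h^+\A^{\sigma-1}\big)^{2/p}\le\epsi'h^+\A^{\sigma-1}+C_{\epsi'} .
\]
Finally, $h^+\A^{\sigma-1}(\abs{\delta\alpha}+\A\abs{\delta\beta})\le C\RR^+$. Together with \eqref{eq:easy} this proves \eqref{eq:db}.
\end{proof}

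\subsection{The stability estimate}

For an interval $I$ we measure the distance between the data by
\[
d_I=\norm{\delta u_0}_{L^\infty(I)}+\norm{\delta R_0}_{L^p(I)}+\norm{\delta S_0}_{L^p(I)} .
\]

\begin{theorem}\label{th:stab}
We have $\sup_\Delta\big(\abs{\delta\hat t}+\abs{\delta\hat x}+\abs{\delta U}\big)\le Cd_{[-\Lambda,\Lambda]}$.
\end{theorem}

\begin{proof}
Write $d=d_{[-\Lambda,\Lambda]}$. The map $(a,\tilde a)\mapsto A^\sigma\abs{\delta a}$ is Lipschitz on bounded sets, so $\Phi^-$ is absolutely continuous in $Y$. For good $X$ and $A>0$, Lemma~\ref{lem:three} and \eqref{eq:easy2} give
\begin{multline*}
\Phi^-_Y\le m^+\Big[-c_*\sigma h^-A^{\sigma-1}\abs{\delta a}-(Kc_*-1-A^\sigma)h^-\abs{\delta b}\\
+K\epsi\RR^++C_{\epsi,K}(\Phi^-+\Phi^+)\Big].
\end{multline*}
Fix $K$ with $Kc_*\ge2+\sup A^\sigma+\sup\A^\sigma$, and then put $\epsi=c_*\sigma/K$. We obtain
\begin{equation}\label{eq:PhiY}
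\Phi^-_Y\le m^+\big[c_*\sigma(\RR^+-\RR^-)+C(\Phi^-+\Phi^+)\big].
\end{equation}
This inequality also holds in the remaining cases, in which $\RR^-=0$. If $X$ is not good, then $\Phi^-_Y=0$. If $X$ is good and $A=0$, then $\Phi^-_Y=\abs{\delta U}_Y$.

Multiply \eqref{eq:PhiY} by $m^-(X)$ and add the mirror inequality. The terms $\RR^\pm$ cancel, and we are left with
\[
(m^-\Phi^-)_Y+(m^+\Phi^+)_X\le C_1m^-m^+(\Phi^-+\Phi^+).
\]
The weight $\Theta=\exp\big(-C_1\int_{-\Lambda}^Xm^--C_1\int_{-\Lambda}^Ym^+\big)$ is bounded from above and from below, and it satisfies
\[
(\Theta m^-\Phi^-)_Y+(\Theta m^+\Phi^+)_X\le0 .
\]
We integrate over the triangle with vertices $(X,Y)$, $(X,-X)$, and $(-Y,Y)$, and obtain
\begin{equation}\label{eq:integrated}
\int_{-X}^Ym^+\Phi^+(X,Y')\,dY'\le C\int_{-\Lambda}^\Lambda\big[(m^-\Phi^-)(\xi,-\xi)+(m^+\Phi^+)(-\xi,\xi)\big]\,d\xi .
\end{equation}
On the line $X+Y=0$ we have $a=\rho_0^{1/p}/N^-$, $b=r_0a$, and $U=u_0$. Therefore
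\[
m^-\Phi^-\le C(N^-)^p\abs{\delta u_0}+C(N^-)^{p-1}\abs{\delta r_0}
\]
on that line. For labels that are not good, this follows from $N^-<2\abs{\delta r_0}$. By H\"older's inequality, the right-hand side of \eqref{eq:integrated} is at most $Cd$. It remains to integrate \eqref{eq:easy2} in $Y$, starting from $(\hat t,\hat x,U)=(0,X,u_0(X))$ at $Y=-X$.
\end{proof}

\section{The semigroup of dissipative solutions}

\begin{theorem}\label{th:semigroup}
Let $0<\lambda<1$.

(\textit{i}) For every $(u_0,u_1)\in\D$ the problem \eqref{eq:main} has exactly one dissipative solution $u$.

(\textit{ii}) The maps $T_t(u_0,u_1)=(u(t,\cdot),u_t(t,\cdot))$ form a semigroup on $\D$.

(\textit{iii}) For every compact $\mathcal K\subset\Pi$ and every $M>0$ there are a compact interval $I$ and a constant $C$ such that
\[
\norm{u-\tilde u}_{L^\infty(\mathcal K)}\le Cd_I^{\,1-\lambda/2}
\]
whenever both data have $\infty$-size at most $M$ on $I$.
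\end{theorem}

\begin{proof}
Existence is part of Theorem~\ref{th:exist}. Let $u$ and $\tilde u$ be dissipative solutions, and choose $\Lambda$ such that $\abs x+c_1t\le\Lambda$ on $\mathcal K$. The flows $y^\pm(t,\cdot)$ of $u$ are onto. Hence every $(t,x)\in\mathcal K$ equals $(\hat t,\hat x)(X,Y)$ for some $(X,Y)\in\Delta$. Let $(t',x')\in\mathcal K_\Lambda$ be the crossing point for $\tilde u$ with the same labels. Theorem~\ref{th:stab} gives
\begin{equation}\label{eq:final}
\abs{t-t'}+\abs{x-x'}+\abs{u(t,x)-\tilde u(t',x')}\le Cd_{[-\Lambda,\Lambda]} .
\end{equation}
For equal data this shows that $u=\tilde u$, which proves (\textit{i}).

By weak continuity, the lower bounds on $R$ and $S$ hold at every time, so $T_t$ maps $\D$ into $\D$. A time translate of a dissipative solution is a dissipative solution. Hence (\textit{ii}) follows from uniqueness.

By (\textit{i}), $u$ and $\tilde u$ are the solutions given by Theorem~\ref{th:exist}. So there is an interval $I\supset[-\Lambda,\Lambda]$ for which the constant in \eqref{eq:final} and the norm of $\tilde u$ in $C^{1-\lambda/2}(\mathcal K_\Lambda)$ are bounded in terms of $\mathcal K$ and $M$. Then \eqref{eq:final} gives $\abs{u-\tilde u}(t,x)\le C(d_I+d_I^{1-\lambda/2})$. Since $d_I\le2M$, this proves (\textit{iii}).
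\end{proof}

\begin{remark}
A classical solution on $[0,T]\times\Real$ can be continued from time $T$ by Theorem~\ref{th:exist}, and the result is dissipative. For $\lambda<1$ the semigroup therefore extends every classical solution. At $\lambda=1$ the exponent $\sigma$ vanishes and the proof of Theorem~\ref{th:stab} fails, so the uniqueness question raised in \cite{BH} is not addressed here.
\end{remark}

\section{Optimality of the H\"older exponent}

We return to the full range $0<\lambda<2$. The example below is the time reversal of a rarefactive solution, a class introduced for $\lambda=1$ in \cite{ZZ1}.

\begin{theorem}\label{th:sharp}
Assume that $c$ is not constant, and let $1-\lambda/2<\theta<1$. Then there are $t_0>0$ and a global weak solution $u$ with data in $W^{1,\infty}(\Real)\times L^\infty(\Real)$ such that $u$ is Lipschitz on $[0,t]\times\Real$ for every $t<t_0$, while
\[
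\abs{u(t_0,x)-u(t_0,0)}\ge C^{-1}x^\theta\qquad\text{for }0<x<1 .
\]
If $\lambda\le1$, this solution is dissipative.
\end{theorem}

\begin{proof}
Choose $\bar u$ with $c'(\bar u)>0$. Consider the data $(v_0,v_1)$ determined by
\[
v_0(0)=\bar u,\qquad R_0=-\epsi x^{\theta-1}\one_{(0,1)}(x),\qquad S_0=0 .
\]
They belong to $\E$, since $p(1-\theta)<1$. Moreover, $\abs{v_0(x)-\bar u}\ge\epsi x^\theta/(2c_1\theta)$ for $0<x<1$. Let $v^n$ be the approximate solutions from Section~\ref{sec:exist}, and let $v$ be their limit.

By \eqref{eq:Dr}, $D_-r^n\le\lambda\kappa^n(r^n)^2$. Hence $r^n$ and $s^n$ remain nonpositive, and so $\mu=\lambda$. Outside a bounded set, $v^n$ is locally constant on $[0,1]\times\Real$. The uniform H\"older estimate therefore shows that, for small $\epsi$ and $t_0$, we have $\kappa^n\ge\kappa_0>0$ on $[0,t_0]\times\Real$ for all large $n$.

We drop the index $n$ and put $M(t)=\max_x\max\{-c^{1/2}r,-c^{1/2}s\}$. At a point where $-c^{1/2}r=M(t)$ we have $r\le s\le0$, and thus
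\[
D_-(c^{1/2}r)=\kappa c^{1/2}\big(\lambda r^2-(2-\lambda)s^2+2rs\big)\ge\lambda\kappa_0c_1^{-1/2}M^2 .
\]
Hence $M'\le-\lambda\kappa_0c_1^{-1/2}M^2$ almost everywhere, and $M(t)\le C/t$ uniformly in $n$. In the limit, the functions $R,S$ of $v$ lie in $[-C/t,0]$ for $0<t\le t_0$.

The equation is invariant under time reversal. So $u(t,x)=v(t_0-t,x)$ is a weak solution on $[0,t_0]$, and for it $0\le R,S\le C/(t_0-t)$. We have $u(t_0,\cdot)=v_0$, and the state of $u$ at time $t_0$ belongs to $\D$. We continue $u$ from there by Theorem~\ref{th:exist}.
\end{proof}

\end{document}
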